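\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{IntroThm}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Prob}[Thm]{Problem}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[The trace of the antipode]{The trace of the antipode of a semisimple Hopf algebra: Values and zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the possible traces of the antipode of a complex semisimple Hopf algebra: they are $1$ and the even integers. In particular, the trace can be negative and it can be zero. We also show that the signs and zeros of any finite number of Frobenius--Schur indicators of even degree of the regular representation can be prescribed freely. The examples come from $\bZ_2$-graded groups with an involutive automorphism.
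\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $H$ be a finite dimensional Hopf algebra over $\bC$ with antipode $S$. Larson and Radford \cite{LR1,LR2} prove that $H$ is semisimple if and only if $\Tr(S^2)\neq 0$, and that in this case $S^2=\id$. The trace of $S$ itself is the subject of the Frobenius--Schur theorem of Linchenko and Montgomery \cite{LM}: for semisimple $H$,
\begin{equation}
\label{eq:FS}
\Tr(S)=\sum_{V}\nu_2(V)\dim V .
\end{equation}
Here $V$ runs over the simple $H$-modules, and $\nu_2(V)$ is $1$, $-1$ or $0$ according to whether $V$ is orthogonal, symplectic or not self-dual. The number $\Tr(S)$ is the second term of the sequence $\nu_n(H)$ of indicators of the regular representation, studied by Kashina, Sommerh\"auser and Zhu \cite{KSZ2}, by Kashina, Montgomery and Ng \cite{KMN} and by Shimizu \cite{Shimizu}.

For a group algebra $\bC G$, the indicator $\nu_n$ counts the solutions of $g^n=e$. It is therefore positive, and the orthogonal modules outweigh the symplectic ones in equation \eqref{eq:FS}. Several results extend this positivity. Jedwab and Montgomery \cite{JM} show that $\Tr(S)$ still counts solutions of $g^2=e$ when $H$ is the bismash product of a factorized group. Kashina, Montgomery and Ng \cite{KMN} prove that $\nu_n(H)\geq 0$ whenever the category of $H$-modules is modular. Liu and Ng \cite{LN} prove that the total indicators, which are sums of indicators over a full period, are positive for every semisimple Hopf algebra. For quasi-Hopf algebras, on the other hand, $\nu_2$ can vanish already in dimension two, as one sees from Shimizu's formula for group-theoretical categories \cite{Shimizu}.

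This leaves the question of whether $\Tr(S)$ is positive, or at least non-zero, for every semisimple Hopf algebra. To our knowledge it has remained open. In this paper we answer both forms of the question in the negative and find all the values that occur. The closest earlier work is that of Shimizu, who expresses the indicators of group-theoretical Hopf algebras as sums of roots of unity. Our examples belong to this class, but we compute their indicators directly.

We now go through the contents of the paper and state its main results.

In Section~\ref{sec:background} we fix notation and recall the facts about indicators which we use. In Section~\ref{sec:construction} we attach a semisimple Hopf algebra to a $\bZ_2$-graded group with an involutive automorphism. Its indicators count solutions of twisted power equations, with signs given by the grading (Proposition~\ref{prop:formula}). We evaluate these counts for a family of groups in which the negative terms can be made to dominate (Proposition~\ref{prop:family}).

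Section~\ref{sec:trace} contains the first main result.

\begin{IntroThm}[Theorem~\ref{thm:values}]
An integer is the trace of the antipode of a semisimple Hopf algebra over $\bC$ if and only if it is even or equal to $1$. The value $-2$ occurs in dimension $36$ and the value $0$ occurs in dimension $48$.
\end{IntroThm}

The necessity of the condition follows from known theorems. Our contribution is that every non-positive even integer occurs.

In Section~\ref{sec:higher} we turn to higher indicators. The second main result says that there are no relations among their signs in even degrees.

\begin{IntroThm}[Theorem~\ref{thm:signs} and Corollary~\ref{cor:zeros}]
Let $B$ be a positive integer.
\begin{enumerate}[label=(\roman*)]
\item Choose $\sigma(m)\in\{-1,0,1\}$ for each even $m$ with $2\leq m\leq B$. There is a semisimple Hopf algebra $H$ such that, for each of these $m$, the indicator $\nu_m(H)$ is an integer of sign $\sigma(m)$.
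\item A subset of $\{1,\dots,B\}$ is the set of zeros in this range of $m\mapsto\nu_m(H)$, for some group-theoretical Hopf algebra $H$, if and only if all its elements are even.
\end{enumerate}
\end{IntroThm}

We do not decide whether an indicator of odd degree can vanish for a Hopf algebra which is not group-theoretical (Problem~\ref{prob:odd}).

\section{Indicators of the regular representation}
\label{sec:background}

\subsection{Definitions}

All groups are finite, with identity $e$, and all Hopf algebras are finite dimensional over $\bC$. We write $\bZ_2$ for the multiplicative group $\{\pm1\}$ and $\bZ/a$ for the additive cyclic group of order $a$.

Let $H$ be a semisimple Hopf algebra with counit $\varepsilon$. Let $\Lambda\in H$ be its normalized integral, so that $h\Lambda=\varepsilon(h)\Lambda$ for all $h\in H$ and $\varepsilon(\Lambda)=1$. For $n\geq 1$, the $n$th Sweedler power of $h$ is $h^{[n]}=h_{(1)}\cdots h_{(n)}$.

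\begin{Def}[\cite{LM}]
The $n$th indicator of an $H$-module $V$ with character $\chi_V$ is $\nu_n(V)=\chi_V(\Lambda^{[n]})$. We write $\nu_n(H)$ for the $n$th indicator of the left regular module.
\end{Def}

The normalized integral and the regular character of $H\otimes K$ are the tensor products of those of $H$ and $K$. Hence
\begin{equation}
\label{eq:mult}
\nu_n(H\otimes K)=\nu_n(H)\,\nu_n(K).
\end{equation}

\subsection{Known results}
\label{sec:known}

We use the following facts about a semisimple Hopf algebra $H$.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:inv} The antipode satisfies $S^2=\id$ \cite{LR1,LR2}.
\item\label{F:FS} We have $\nu_2(H)=\Tr(S)$, and $\nu_2(V)=0$ for each simple module $V$ which is not self-dual \cite{LM}.
\item\label{F:odd} If $H$ has a non-trivial self-dual simple module, then $\dim H$ is even \cite{KSZ1}.
\end{enumerate}
Recall that $H$ is \emph{group-theoretical} if its category of modules is Morita equivalent to the category of $G$-graded vector spaces with associator $\omega\in Z^3(G,\bC^\times)$, for some group $G$ and normalized cocycle $\omega$. Two further facts are needed only in Section~\ref{sec:oddDegree}.
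\begin{enumerate}[label=(F\arabic*),start=4]
\item\label{F:Natale} Each abelian extension $\bC^A\to H\to\bC C$, with $A$ and $C$ groups, is group-theoretical \cite{Natale}.
\item\label{F:Shimizu} If $H$ is group-theoretical with data $(G,\omega)$, then \cite{Shimizu}
\[
\nu_n(H)=\sum_{g\in G,\; g^n=e}\ \prod_{k=1}^{n-1}\omega(g,g^k,g).
\]
\end{enumerate}

\section{Hopf algebras of graded groups}
\label{sec:construction}

\subsection{The construction}

Fix the following data:
\begin{itemize}
\item a group $A$ with a $\bZ_2$-grading, that is, a homomorphism $\pi:A\to\bZ_2$,
\item an automorphism $t$ of $A$ with $t^2=\id$ and $\pi\circ t=\pi$,
\item an even integer $N\geq 2$.
\end{itemize}
Let $\bC^A$ be the Hopf algebra of functions on $A$, with basis of orthogonal idempotents $\delta_x$, $x\in A$. Let $\langle u\rangle$ be a cyclic group of order $2N$, acting on $\bC^A$ through $t$. The skew group algebra $\widetilde H=\bC^A\rtimes\langle u\rangle$ is semisimple. It is a Hopf algebra with
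\[
u\,\delta_x=\delta_{t(x)}\,u,
\qquad
\Delta(\delta_x)=\sum_{yz=x}\delta_y\otimes\delta_z,
\qquad
\Delta(u)=u\otimes u,
\]
and with $S(\delta_x)=\delta_{x^{-1}}$ and $S(u)=u^{-1}$.

Regard $\pi$ as an element of $\bC^A$. It is group-like, and it is central in $\widetilde H$ because $\pi\circ t=\pi$. The element $u^N$ is central because $N$ is even. Thus $\pi u^N$ is a central group-like element of order two, and $\pi u^N-1$ generates a Hopf ideal.

\begin{Def}
The Hopf algebra of the data $(A,\pi,t,N)$ is
\[
H(A,\pi,t,N)=\widetilde H/(\pi u^N-1).
\]
\end{Def}

In this quotient $u^N=\pi$. The construction is a special case of the abelian extensions of Kac \cite{Kac}.

\begin{Lem}
\label{lem:basic}
Let $H=H(A,\pi,t,N)$.
\begin{enumerate}[label=(\roman*)]
\item The algebra $H$ is semisimple with basis $\delta_xu^i$, where $x\in A$ and $0\leq i<N$. It is an abelian extension $\bC^A\to H\to\bC[\bZ/N]$.
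\item The normalized integral is $\Lambda=\frac1N\sum_{i=0}^{N-1}\delta_eu^i$.
\item For $j\geq 0$, the regular character $\chi$ satisfies
\[
\chi(\delta_xu^j)=
\begin{cases}
N\,\pi(x)^{j/N} & \text{if } N\mid j,\\
0 & \text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{Lem}

\begin{proof}
The elements listed in (i) form a basis of $\widetilde H$ as a module over the group algebra of $\langle\pi u^N\rangle$, so their images form a basis of $H$. A quotient of a semisimple algebra is semisimple. The map to $\bC[\bZ/N]$ sends $f\in\bC^A$ to $f(e)$ and $u$ to a generator.

For (ii), note that $f\delta_e=f(e)\delta_e$ for $f\in\bC^A$. Moreover, $u$ commutes with $\delta_e$ and $\delta_eu^N=\delta_e$. Hence $f\Lambda=f(e)\Lambda$ and $u\Lambda=\Lambda$, while $\varepsilon(\Lambda)=1$.

For (iii), grade $H$ by $\bZ/N$, placing $\bC^A$ in degree $0$ and $u$ in degree $1$. Multiplication by a homogeneous element of non-zero degree has trace zero. If $N\mid j$, then $\delta_xu^j=\pi(x)^{j/N}\delta_x$, and left multiplication by $\delta_x$ is a projection of rank $N$.
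\end{proof}

\subsection{Indicators as signed counts}

For $n\geq 1$ and $i\geq 0$, put
\[
A_{n,i}=\{x\in A \mid x\cdot t^i(x)\cdot t^{2i}(x)\cdots t^{(n-1)i}(x)=e\}.
\]
This set depends on $i$ only through its parity.

\begin{Prop}
\label{prop:formula}
The indicators of $H=H(A,\pi,t,N)$ are the integers
\begin{equation}
\label{eq:formula}
\nu_n(H)=\sum_{\substack{0\leq i<N\\ N\mid ni}}\ \sum_{x\in A_{n,i}}\pi(x)^{ni/N}.
\end{equation}
\end{Prop}

\begin{proof}
Moving all powers of $u$ to the right, we obtain
\[
(\delta_eu^i)^{[n]}
=\sum_{x_0x_1\cdots x_{n-1}=e}\delta_{x_0}u^i\cdots\delta_{x_{n-1}}u^i
=\sum_{x_0x_1\cdots x_{n-1}=e}\Big(\prod_{k=0}^{n-1}\delta_{t^{ki}(x_k)}\Big)u^{ni}.
\]
As $t^2=\id$, the product of idempotents is non-zero precisely when $x_k=t^{ki}(x_0)$ for all $k$. Lemma~\ref{lem:basic}(ii) therefore gives
\begin{equation}
\label{eq:power}
\Lambda^{[n]}=\frac1N\sum_{i=0}^{N-1}\sum_{x\in A_{n,i}}\delta_xu^{ni}.
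\end{equation}
It remains to apply Lemma~\ref{lem:basic}(iii).
\end{proof}

\begin{Rem}
\label{rem:direct}
For $n=N=2$, equation \eqref{eq:formula} reads
\begin{equation}
\label{eq:trace}
\Tr(S)=\big|\{x\in A\mid x^2=e\}\big|+\sum_{x\,t(x)=e}\pi(x).
\end{equation}
This can also be read off from $S(\delta_x)=\delta_{x^{-1}}$ and $S(\delta_xu)=\pi(x)\,\delta_{t(x)^{-1}}u$. The solutions of $x\,t(x)=e$ are the twisted involutions of the twisted Frobenius--Schur theory of Kawanaka and Matsuyama \cite{KM}.
\end{Rem}

\subsection{A family of graded groups}

Let $a,b,c$ be positive integers and let $W=\bZ/a\times\bZ/b\times\bZ/c$. Let the four-group $\{e,s,t,st\}$ act on the three coordinates of $W$ by the signs
\[
s:(-,+,-),\qquad t:(+,-,-),\qquad st:(-,-,+).
\]
Put $A=W\rtimes\langle s\rangle$, graded by $\pi(W)=1$ and $\pi(s)=-1$. Conjugation by $t$ in $W\rtimes\langle s,t\rangle$ is an automorphism of $A$ of the required kind. Write $H_N(a,b,c)$ for the resulting Hopf algebra. Its dimension is $2Nabc$.

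Denote by $n_2$ the largest power of $2$ dividing $n$.

\begin{Prop}
\label{prop:family}
Let $N\geq 2$ be a power of $2$ and let $H=H_N(a,b,c)$. For $n\geq 1$, put
\[
\alpha=\frac{a}{\gcd(a,n)},\qquad
\beta=\frac{b}{\gcd(b,n)},\qquad
\gamma=\frac{c}{\gcd(c,n)},\qquad
\kappa=\frac{abc}{\alpha\beta\gamma}.
\]
\begin{enumerate}[label=(\roman*)]
\item If $n_2\neq N$, then $\nu_n(H)>0$.
\item If $n_2=N$, then
\[
\nu_n(H)=\frac{N\kappa}{2}\big(1+\gamma(\alpha+\beta)-\alpha\beta\big).
\]
\end{enumerate}
\end{Prop}

\begin{proof}
If $n$ is odd, then only $i=0$ contributes to equation \eqref{eq:formula}, and $\nu_n(H)=|A_{n,0}|>0$.

Suppose that $n$ is even. Then $x\in A_{n,i}$ if and only if $(xt^i)^n=e$ in $W\rtimes\langle s,t\rangle$. For $g$ in the four-group, we count the elements $w\in W$ with $(wg)^n=e$. A coordinate on which $g$ acts by $-$ is unconstrained. A coordinate on which $g$ acts by $+$ must be annihilated by $n$. For $g=e,s,t,st$, the counts are therefore
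\[
\kappa,\qquad \kappa\alpha\gamma,\qquad \kappa\beta\gamma,\qquad \kappa\alpha\beta,
\]
respectively. It follows that, for each integer $k$,
\begin{equation}
\label{eq:inner}
\sum_{x\in A_{n,i}}\pi(x)^k=
\begin{cases}
\kappa\big(1+(-1)^k\alpha\gamma\big) & \text{if $i$ is even,}\\
\kappa\big(\beta\gamma+(-1)^k\alpha\beta\big) & \text{if $i$ is odd.}
\end{cases}
\end{equation}

If $n_2>N$, then each exponent $ni/N$ in equation \eqref{eq:formula} is even, so that $\nu_n(H)>0$.

If $n_2<N$, then the contributing indices are $i=jN/n_2$ with $0\leq j<n_2$. They are all even, and $ni/N\equiv j \pmod 2$. Since $n_2$ is even, the terms involving $\alpha\gamma$ cancel and $\nu_n(H)=n_2\kappa>0$.

If $n_2=N$, then every $i$ contributes and $ni/N\equiv i\pmod 2$. By equation \eqref{eq:inner}, each of the $N/2$ even indices gives $\kappa(1+\alpha\gamma)$ and each of the $N/2$ odd indices gives $\kappa(\beta\gamma-\alpha\beta)$. This proves (ii).
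\end{proof}

\section{The values of the trace}
\label{sec:trace}

\subsection{The classification}

\begin{Thm}
\label{thm:values}
The set of traces of antipodes of semisimple Hopf algebras over $\bC$ is $\{1\}\cup2\bZ$. The Hopf algebra $H_2(3,3,1)$ has dimension $36$ and $\Tr(S)=-2$. The Hopf algebra $H_2(3,4,1)$ has dimension $48$ and $\Tr(S)=0$.
\end{Thm}

\begin{proof}
Let $H$ be semisimple. By \ref{F:inv}, the eigenvalues of $S$ are $\pm1$, so $\Tr(S)$ is an integer of the same parity as $\dim H$. If $\dim H$ is odd, then \ref{F:FS} and \ref{F:odd} show that only the trivial module contributes to equation \eqref{eq:FS}. In that case $\Tr(S)=1$.

Conversely, $H=\bC$ gives the value $1$. For odd $b\geq 1$, the group algebra of the dihedral group of order $2b$ gives $b+1$. This accounts for all positive even integers.

For the remaining values, apply Proposition~\ref{prop:family}(ii) with $n=N=2$ to $H_2(3,b,1)$, which has dimension $12b$. Here $\alpha=3$, $\gamma=1$, $\kappa=\gcd(b,2)$ and $\kappa\beta=b$. Hence
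\[
\Tr(S)=\kappa(4-2\beta)=
\begin{cases}
4-2b & \text{if $b$ is odd,}\\
8-2b & \text{if $b$ is even.}
\end{cases}
\]
The choices $b=3,5,7,\dots$ give $-2,-6,-10,\dots$ and the choices $b=4,6,8,\dots$ give $0,-4,-8,\dots$.
\end{proof}

\subsection{The example of dimension $48$}

We check the vanishing of the trace against the representation theory.

\begin{Ex}
Let $H=H_2(3,4,1)$. Then $A=S_3\times\bZ/4$, the grading $\pi$ is the sign of the first factor and $t$ inverts the second factor.

The one dimensional $H$-modules are given by pairs $(x,\lambda)$, where $x=t(x)$ and $u$ acts by a scalar $\lambda$ with $\lambda^2=\pi(x)$. There are $24$ of them. Such a module is self-dual if and only if $x^2=e$ and $\lambda^2=1$. This forces $x=(e,0)$ or $x=(e,2)$, so there are four self-dual ones, each with indicator $1$.

The other simple modules are two dimensional. There is one for each $g\in S_3$, say $V_g$, supported on the $t$-orbit $\{(g,1),(g,-1)\}$. Neither point of this orbit squares to $e$. Equation \eqref{eq:power} gives $\nu_2(V_g)=\operatorname{sgn}(g)$ if $g^2=e$ and $\nu_2(V_g)=0$ otherwise. Thus one of these modules is orthogonal and three are symplectic, and equation \eqref{eq:FS} becomes
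\[
\Tr(S)=4\cdot1+1\cdot2-3\cdot2=0.
\]
\end{Ex}

\begin{Rem}
The Drinfeld double satisfies $\nu_n(D(H))=|\nu_n(H)|^2$ \cite{KMN,Shimizu}. Hence the antipode of $D(H_2(3,4,1))$ also has trace zero. In particular, the inequality $\Tr(S)\geq0$ of \cite{KMN} for Hopf algebras with a modular category of modules cannot be made strict.
\end{Rem}

\section{Signs and zeros of higher indicators}
\label{sec:higher}

\subsection{Even degrees}

Fix a positive integer $B$ and put $L=B!$. For each even $n$ with $2\leq n\leq B$ and each $r\in\{0,1,2\}$, define
\[
K_{n,r}=H_{n_2}\big((L+1)n,\;(L^2+rL+1)n,\;Ln\big).
\]
The next lemma shows that these Hopf algebras single out the degree $n$ and its divisors.

\begin{Lem}
\label{lem:blocks}
Let $1\leq m\leq B$. If $m_2\neq n_2$, then $\nu_m(K_{n,r})>0$. If $m_2=n_2$, then the sign of $\nu_m(K_{n,r})$ is given by the table
\[
\begin{array}{c|ccc}
 & \;m=n\; & \;m\mid n,\ m\neq n\; & \;m\nmid n\; \\ \hline
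r=0 & + & + & - \\
r=1 & 0 & - & - \\
r=2 & - & - & -
\end{array}
\]
\end{Lem}

\begin{proof}
The first statement is Proposition~\ref{prop:family}(i). Suppose that $m_2=n_2$ and put $d=\gcd(m,n)$. Since $m$ divides $L$, it is coprime to both $L+1$ and $L^2+rL+1$. The parameters of Proposition~\ref{prop:family} in degree $m$ are therefore
\[
\alpha=(L+1)\frac nd,\qquad
\beta=(L^2+rL+1)\frac nd,\qquad
\gamma=L\,\frac nm.
\]
Put $M=L^3+(r+1)L^2+2L$. Then
\[
\gamma(\alpha+\beta)=\frac{n^2}{dm}\,M,
\qquad
\alpha\beta=\frac{n^2}{d^2}\big(M+(r-1)L+1\big).
\]
Hence $\nu_m(K_{n,r})$ has the same sign as
\[
P=1-\frac{n^2}{d^2}\Big((r-1)L+1+\Big(1-\frac dm\Big)M\Big).
\]

If $m\mid n$, then $d=m$ and $P=1-(n/m)^2\big((r-1)L+1\big)$. This is positive for $r=0$ and negative for $r=2$. For $r=1$ it equals $1-(n/m)^2$, which is zero if $m=n$ and negative otherwise.

If $m\nmid n$, then $d\leq m/2$. Since $M\geq2L+2$, we have
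\[
(r-1)L+1+\Big(1-\frac dm\Big)M\;\geq\;-L+1+\frac M2\;\geq\;2.
\]
As $n\geq d$, it follows that $P<0$.
\end{proof}

\begin{Thm}
\label{thm:signs}
Choose $\sigma(m)\in\{-1,0,1\}$ for each even $m$ with $2\leq m\leq B$. There is a semisimple Hopf algebra $H$, which is an abelian extension, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item All indicators $\nu_m(H)$ are integers, and they are positive for odd $m$.
\item The sign of $\nu_m(H)$ is $\sigma(m)$ for each even $m$ with $2\leq m\leq B$.
\end{enumerate}
\end{Thm}

\begin{proof}
We construct $H$ as a tensor product of Hopf algebras $K_{n,r}$. Any such product is a semisimple abelian extension. It satisfies (i) by Propositions~\ref{prop:formula} and \ref{prop:family}(i) and equation \eqref{eq:mult}.

We first arrange the zeros. Let $H'$ be the tensor product of the $K_{n,1}$ over all $n$ with $\sigma(n)=0$, the empty product being $\bC$. By Lemma~\ref{lem:blocks}, for even $m\leq B$ we have $\nu_m(H')=0$ if and only if $\sigma(m)=0$.

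To correct the remaining signs, put $J_n=K_{n,0}\otimes K_{n,2}$. For $m\leq B$, Lemma~\ref{lem:blocks} shows that $\nu_m(J_n)$ is negative if $m\mid n$ and $m_2=n_2$, and positive otherwise. Thus tensoring with $J_n$ creates no zeros in degrees at most $B$. It reverses the sign in degree $n$ and preserves the signs in all degrees $m$ with $n<m\leq B$.

Starting from $H'$, go through the even $n\leq B$ in decreasing order, and tensor with $J_n$ whenever the current sign in degree $n$ differs from $\sigma(n)$. In that case both signs are non-zero, so the step corrects degree $n$. It does not disturb the degrees already treated. The resulting Hopf algebra satisfies (ii).
\end{proof}

\subsection{Odd degrees}
\label{sec:oddDegree}

For group-theoretical Hopf algebras, a parity argument excludes zeros in odd degrees.

\begin{Prop}
\label{prop:odd}
Let $H$ be group-theoretical and let $n$ be odd. Then $(\nu_n(H)-1)/2$ is an algebraic integer. In particular, $\nu_n(H)\neq0$.
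\end{Prop}

\begin{proof}
We use \ref{F:Shimizu}. An element $g$ with $g^n=e$ defines a homomorphism $\phi_g:\bZ/n\to G$ with $\phi_g(1)=g$. The term of $g$ is the value of $\phi_g^*\omega$ on the cycle $\sum_{k}[1|k|1]$ of the normalized bar complex. This cycle generates $H_3(\bZ/n,\bZ)\simeq\bZ/n$, so the term is an $n$th root of unity.

Multiplication by a unit $j$ on $\bZ/n$ acts on $H_3(\bZ/n,\bZ)$ as multiplication by $j^2$. Taking $j=-1$, we see that $g$ and $g^{-1}$ give equal terms. Since $n$ is odd, $g\neq g^{-1}$ unless $g=e$, and the term of $e$ is $1$. This proves the first statement. The second follows because $-1/2$ is not an algebraic integer.
\end{proof}

\begin{Cor}
\label{cor:zeros}
Let $\Sigma\subseteq\{1,\dots,B\}$. There is a group-theoretical Hopf algebra $H$ with
\[
\Sigma=\{m \mid 1\leq m\leq B,\ \nu_m(H)=0\}
\]
if and only if every element of $\Sigma$ is even.
\end{Cor}

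\begin{proof}
The condition is necessary by Proposition~\ref{prop:odd}. It is sufficient by Theorem~\ref{thm:signs} and \ref{F:Natale}.
\end{proof}

Theorem~\ref{thm:values} describes all semisimple Hopf algebras, whereas the proof of Proposition~\ref{prop:odd} needs a group. This suggests the following problem.

\begin{Prob}
\label{prob:odd}
Decide whether $(\nu_n(H)-1)/2$ is an algebraic integer for every semisimple Hopf algebra $H$ over $\bC$ and every odd $n$.
\end{Prob}

\end{document}
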